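**Some Arithmetic Obstructions to Realising Volume Polynomials.**

Claude

*Autonomous unpublished manuscript*

*Abstract.* Huh, Michałek, Wang and Xiao have asked whether every limit of volume polynomials of nef classes on compact Kähler manifolds is itself the volume polynomial of such classes. We answer this in every degree $d$ and every number $n$ of variables: the answer is yes when $n=1$, $d\le 2$ or $(n,d)=(2,3)$, and no in all other cases. We exhibit a one-parameter family of ternary cubics whose members occur on a Kähler threefold precisely when the parameter is rational. We also show that the log-concave sequence $1,1,1,\theta,\theta^2$ can occur as the intersection numbers of two nef classes on a fourfold only when $\theta$ is algebraic.

*Keywords:* volume polynomials, ternary cubics, nef classes, Hodge index theorem, mixed volumes

Mathematics Subject Classification 2020: Primary 14C17, 32J27, Secondary 14M25, 52A39

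## INTRODUCTION.

Given nef classes $D_1,\dots,D_n\in H^{1,1}(X,\mathbf R)$ on a connected compact Kähler manifold $X$ of dimension $d$, cup product defines the real form $(x_1D_1+\dots+x_nD_n)^d$. We call a form arising in this way *attained*, and write $\mathcal A(n,d)$ for the set of attained forms. This set is stable under positive scaling, so the customary factor $1/d!$ may be ignored.

In [Huh et al. 26], the elements of the closure of $\mathcal A(n,d)$ are called *Kähler volume polynomials*. The corresponding sets for convex bodies and for semipositive Hermitian matrices are shown there to be closed. Question (2) in Section 2 of that paper asks whether the same holds for $\mathcal A(n,d)$. We give the complete answer.

**Main Theorem.** *The set $\mathcal A(n,d)$ is closed if and only if $n=1$, or $d\le 2$, or $(n,d)=(2,3)$.*

The obstructions are arithmetic, although neither the classes nor the manifold are assumed to be algebraic. In Section 1, we recall why equality in the Hodge index theorem for nef and big classes is accounted for by divisors, and hence by subspaces defined over $\mathbf Q$. In Section 2, we apply this to the ternary cubics
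$$G_\theta=x^3+3x^2y+3xy^2+3x^2z+6xyz+\theta\,(y^3+3y^2z+3yz^2+3xz^2)+\theta^2z^3,$$
whose Hessians vanish at all three coordinate points. For $0<\theta<1$, we prove that $G_\theta$ is attained if and only if $\theta$ is rational (Theorem 2.2).

In Section 3, we turn to two classes, and show that two equalities in the Khovanskii–Teissier inequalities, two steps apart, force the intervening ratio to be algebraic (Theorem 3.1). For instance, the sequence $1,1,1,\pi^{-1},\pi^{-2}$ does not occur on any fourfold. In Section 4, we realise every limit in the remaining cases, and so complete the proof of the Main Theorem.

## 0. THE BACKGROUND TO THE QUESTION.

Kähler volume polynomials are Lorentzian in the sense of [Brändén & Huh 20], and the problem of realising Lorentzian polynomials geometrically is surveyed in [Huh 26]. In two variables, every Lorentzian polynomial is the volume polynomial of a pair of convex bodies [Shephard 60]. If its coefficients are rational, some multiple of it comes from nef divisors on a projective variety ([Huh 12], Theorem 21). The analogous statement for rational quadratic forms is proved in [Huang et al. 25].

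For real coefficients, these results give realisations only in the limit. The toric construction is not available, since the polytopes involved may have irrational normal fans. One might hope that transcendental classes on some other manifold would serve instead, and in Section 4 they do. Our examples show that in general they cannot, even for three tetrahedra in $\mathbf R^3$ or two simplices in $\mathbf R^4$.

We fix notation and state the standard results to be used. Put $V=H^{1,1}(X,\mathbf R)$. By Poincaré duality and the Hodge decomposition, a product of $d-1$ classes of $V$ vanishes in cohomology if and only if it pairs to zero with all of $V$. A product of $m$ nef classes is non-negative on any subvariety of dimension $m$.

The *Hodge index theorem* says that, for Kähler classes $L_1,\dots,L_{d-2}$, the form $(v,w)\mapsto L_1\cdots L_{d-2}\,v\,w$ on $V$ has signature $(1,\dim V-1)$; see [Dinh & Nguyên 06]. On passing to limits and to resolutions, it follows that if $Y\subseteq X$ is irreducible of dimension $m\ge2$ and the $L_i$ are nef, then the form $L_1\cdots L_{m-2}\,v\,w\,[Y]$ has at most one positive eigenvalue on $V$. Any symmetric form $q$ with at most one positive eigenvalue has the following two properties.

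(a) If $q(h,h)\ge0$, $q(h,\cdot)\ne0$ and $q(h,v)=0$, then $q(v,v)\le0$.

(b) If $q(h,h)>0$ and $q(h,v)=q(v,v)=0$, then $q(v,\cdot)=0$.

Indeed, $q$ is negative semidefinite on the orthogonal complement of a vector of positive square. This gives (b), and (a) follows by applying the same remark to $v$ if $q(v,v)>0$.

A nef class $L$ with $L^d>0$ is called *nef and big*. Such a class contains a Kähler current [Demailly & Păun 04]. By regularisation and resolution of singularities, its pullback under a suitable sequence of smooth blow-ups is the sum of a Kähler class and the class of an effective $\mathbf R$-divisor. We call a nef class with such a decomposition *prepared*.

This property persists under further smooth blow-ups, and pulling back does not change intersection numbers. We may therefore assume that any finite set of nef and big classes is prepared. A product of $d$ prepared classes is strictly positive, as one sees by replacing them one at a time by their Kähler parts.

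## 1. THE KERNEL OF THE HESSIAN.

The following lemma is of a known kind. On Calabi–Yau threefolds, the relation between degeneracy of the Hessian and surfaces contracted to points goes back to [Wilson 92]. For polytopes, the equality cases of the Alexandrov–Fenchel inequality are determined in [Shenfeld & van Handel 23]. For kernels of products of nef classes, see [Hu & Xiao 23] and [Hu 26]. We include a proof of the case needed here, by the method of restricting to divisors and correcting by the degenerate ones, as used by Shenfeld–van Handel and Hu–Xiao.

**Lemma 1.1.** *Let $L_1,\dots,L_{d-2}$ be prepared nef classes, with product $\Omega$. Then $\{v\in V:\Omega v=0\}$ is spanned over $\mathbf R$ by the classes of the prime divisors $E$ with $\Omega E=0$.*

*Proof.* We use induction on the number of $L_i$ which are not Kähler. If there are none, the kernel is zero by the Hodge index theorem. Otherwise, suppose that $L_1$ is not Kähler. Write $L_1=\omega+\sum a_EE$, with $\omega$ Kähler and $a_E\ge0$, and write $\Omega=L_1\Omega'$. For each prime divisor $E$, set
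$$q(v,w)=\Omega'\,\omega\,v\,w,\qquad q_E(v,w)=\Omega'\,E\,v\,w.$$
All these forms have at most one positive eigenvalue, and $q(L_1,L_1)>0$.

We note first that
$$q_E(\omega,\cdot)=0\quad\text{implies}\quad q_E=0.\tag{1}$$
For if $v,w$ are Kähler and $m$ is so large that $m\omega-v$ is Kähler, then $0\le q_E(v,w)\le m\,q_E(\omega,w)$; and the Kähler classes span $V$.

Let $W$ be the span in the statement, and suppose $\Omega v=0$. Both $v$ and $W$ are $q$-orthogonal to $L_1$. By (b), the radical of $q|_W$ lies in the radical of $q$, and so is annihilated by $q(v,\cdot)$. After subtracting an element of $W$ from $v$, we may therefore assume that $q(v,W)=0$.

We claim that $q_E(v,v)\le0$ for every prime divisor $E$. If $\Omega E\ne0$, then $q_E(L_1,\cdot)\neq0$ and $q_E(L_1,v)=0$, so (a) applies with $h=L_1$. If $\Omega E=0$, then $E\in W$, so $q_E(\omega,v)=q(v,E)=0$. In this case either (a) applies with $h=\omega$, or $q_E=0$ by (1). This proves the claim.

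Also $q(v,v)\le0$ by (a). Since
$$0=\Omega v^2=q(v,v)+\sum a_E\,q_E(v,v),$$
we obtain $q(v,v)=0$, and (b) gives $\Omega'\omega v=0$. By induction, $v$ is a combination of prime divisors $E$ with $\Omega'\omega E=0$. By (1), each of these has $q_E=0$, and hence $\Omega E=0$. ∎

## 2. RATIONALITY FOR A FAMILY OF TERNARY CUBICS.

Throughout this section $0<\theta<1$. Three classes on a threefold satisfy $(xA+yB+zC)^3=G_\theta$ precisely when
$$\begin{gathered}A^3=A^2B=AB^2=A^2C=ABC=1,\\ B^3=B^2C=BC^2=AC^2=\theta,\qquad C^3=\theta^2.\end{gathered}\tag{2}$$
These numbers come from the cyclic system of relations
$$A(A-B)=0,\qquad B(B-C)=0,\qquad C(C-\theta A)=0.\tag{3}$$
Multiplying each relation by $A$, $B$ and $C$, we see that (3) implies (2), up to the common factor $A^3$.

**Proposition 2.1.** *If $\theta$ is rational, then $G_\theta$ is attained on a smooth projective toric threefold.*

*Proof.* For $x,y,z>0$, consider the polytope $\Pi(x,y,z)\subset\mathbf R^3$ given by
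$$0\le u_1\le x+\theta u_3,\qquad 0\le u_2\le y+u_1,\qquad 0\le u_3\le z+u_2.$$
It is bounded because $\theta<1$. The three upper bounds are strictly positive on it, so no point satisfies both equalities of a pair.

Any choice of one equality from each pair has a unique solution, and this solution is non-negative. If some $u_i$ is set to zero, we solve successively round the cycle; otherwise $u_1=(x+\theta y+\theta z)/(1-\theta)$. The other three inequalities then hold strictly. Thus $\Pi(x,y,z)$ is a combinatorial cube, whose normal fan is simplicial and independent of $(x,y,z)$.

For rational $\theta$, this fan defines a projective toric threefold [Fulton 93]. The inner normals to the lower facets are $e_1,e_2,e_3$, and those to the upper facets are $\theta e_3-e_1$, $e_1-e_2$, $e_2-e_3$. Let $D_1,D_2,D_3,A,B,C$ be the corresponding toric divisors, each divided by the ratio of the given normal to the primitive vector on its ray. For positive rational $x,y,z$, the $\mathbf Q$-divisor $xA+yB+zC$ is ample, with polytope $\Pi(x,y,z)$. Hence $A,B,C$ are nef.

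The linear relations among the toric divisors are
$$D_1=A-B,\qquad D_2=B-C,\qquad D_3=C-\theta A.$$
Opposite facets are disjoint, so (3) holds. The cubic form is therefore a positive multiple of $G_\theta$. Pulling back to a projective toric resolution and rescaling the classes gives the result. ∎

The vertices of $\Pi(x,y,z)$ depend linearly on $(x,y,z)$ and continuously on $\theta$. The polytopes $\Pi(1,0,0)$, $\Pi(0,1,0)$ and $\Pi(0,0,1)$ are tetrahedra, the first having volume $1/(6(1-\theta))$. For every real $\theta\in(0,1)$, the cubic $G_\theta/(6(1-\theta))$ is therefore the volume of a Minkowski combination of three tetrahedra.

**Theorem 2.2.** *The cubic $G_\theta$ is attained on a compact Kähler threefold if and only if $\theta$ is rational.*

*Proof.* In view of (2.1), we need only consider nef classes $A,B,C$ satisfying (2), and prove that $\theta$ is rational. The classes are big, and we may assume them prepared.

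From (2), we have $A^2(A-B)=A(A-B)^2=0$. The same holds for the pair $B,\ B-C$, and for the pair $C,\ C-\theta A$. By (b), the relations (3) hold in cohomology.

Let $L\subseteq H^2(X,\mathbf Q)$ be the rational span of the classes of all prime divisors. Let $W_A\subseteq L$ be spanned by the prime divisors $E$ with $AE=0$, and define $W_B$ and $W_C$ similarly. By (1.1),
$$A-B\in W_A\otimes\mathbf R,\qquad B-C\in W_B\otimes\mathbf R,\qquad C-\theta A\in W_C\otimes\mathbf R.$$
The sum of these three classes is $(1-\theta)A$. Hence $A$, and so also $B$ and $C$, lie in $L\otimes\mathbf R$.

A field automorphism $\sigma$ of $\mathbf C$ acts on $L\otimes\mathbf C$ through the second factor. The intersection form on $L$ is rational, so $u^\sigma v^\sigma w^\sigma=(uvw)^\sigma$. Since $AEZ=0$ for $E\in W_A$ and $Z\in L$, we deduce that
$$A^\sigma wZ=0\qquad\text{for all } w\in W_A\otimes\mathbf C,\ Z\in L\otimes\mathbf C,\tag{4}$$
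and likewise for $B$ and $C$. The complexifications of $W_A$, $W_B$ and $W_C$ are stable under all automorphisms. The two factors in each relation of (3) may thus be conjugated *independently*: for any automorphisms $\sigma,\tau$ and any $Z\in L\otimes\mathbf C$,
$$A^\sigma(A^\tau-B^\tau)Z=B^\sigma(B^\tau-C^\tau)Z=C^\sigma(C^\tau-\theta^\tau A^\tau)Z=0.$$

Using the first of these identities twice, then the second, and then the third, we obtain
$$\theta\,AA^\sigma A^\tau=\theta\,AB^\sigma B^\tau=\theta\,AB^\sigma C^\tau=CB^\sigma C^\tau.$$
Exchanging the roles of $\tau$ and the identity gives $\theta^\tau AA^\sigma A^\tau=CB^\sigma C^\tau$. Therefore
$$(\theta-\theta^\tau)\,AA^\sigma A^\tau=0\qquad\text{for all }\sigma,\tau.\tag{5}$$

Suppose now that $\theta$ is irrational, and choose $\tau$ with $\theta^\tau\ne\theta$. Write $A^\tau=R+iS$, with $R,S\in L\otimes\mathbf R\subseteq V$. Taking $\sigma$ in (5) to be the identity gives
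$$A^2R=A^2S=0.$$
Taking $\sigma$ to be $\tau$ followed by complex conjugation gives
$$AR^2+AS^2=0.$$
By (a), both terms of this sum are non-positive, so both vanish. By (b), $AR=AS=0$, and then (1.1) shows that $A^\tau\in W_A\otimes\mathbf C$. Now (4) yields $(A^\tau)^3=0$, whereas $(A^\tau)^3=(A^3)^\tau=1$. This contradiction proves the theorem. ∎

## 3. ALGEBRAICITY FOR BINARY FORMS.

Let $A,B$ be nef and big classes on a compact Kähler manifold of dimension $d$, and put $s_i=A^{d-i}B^i>0$. The Khovanskii–Teissier inequalities state that $s_i^2\ge s_{i-1}s_{i+1}$.

In dimension greater than three, the relations resulting from equality are no longer linear in the nef classes, and the argument of Section 2 does not apply. We use derivations in place of automorphisms.

**Theorem 3.1.** *Suppose that $2\le k\le d-2$, and that*
$$s_{k-1}^2=s_{k-2}s_k,\qquad s_{k+1}^2=s_ks_{k+2}.$$
*Then $s_{k-1}s_{k+1}/s_k^2$ is an algebraic number.*

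*Proof.* We may assume that $A$ and $B$ are prepared. For any transcendental real number, there is a derivation $\mathbf R\to\mathbf R$ which does not vanish on it. It therefore suffices to show that every derivation $\delta$ of $\mathbf R$ annihilates the stated ratio. We write $\delta\log s$ for $\delta s/s$.

Let $\delta$ act on $H^*(X,\mathbf R)=H^*(X,\mathbf Q)\otimes\mathbf R$ through the second factor. It satisfies the Leibniz rule for cup product and commutes with evaluation on the fundamental class. It need not preserve Hodge types, and we shall not require it to.

For $0\le j\le d-1$, put
$$\gamma_j=A^{d-1-j}B^j,\qquad \alpha_j=\frac{\gamma_j\cdot\delta A}{\gamma_j\cdot A},\qquad \beta_j=\frac{\gamma_j\cdot\delta B}{\gamma_j\cdot B}.$$
Since $\gamma_j\cdot A=\gamma_{j-1}\cdot B=s_j$, the Leibniz rule gives
$$\delta\log s_j=(d-j)\alpha_j+j\beta_{j-1}\qquad(1\le j\le d-1).\tag{6}$$

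Consider an index $i$ at which equality holds, say $s_i/s_{i-1}=s_{i+1}/s_i=\lambda$. Put $\Omega=A^{d-1-i}B^{i-1}$ and $v=B-\lambda A$. Then $\Omega Av=\Omega Bv=0$ and $\Omega A^2>0$, so $\Omega v=0$ by (b). This says that $\gamma_i=\lambda\gamma_{i-1}$ in cohomology, whence
$$\alpha_{i-1}=\alpha_i,\qquad\beta_{i-1}=\beta_i.\tag{7}$$

By (1.1), $v=\sum c_EE$ for prime divisors $E$ with $\Omega E=0$. Their classes are rational, so $\delta v=\sum(\delta c_E)E$ is also annihilated by $\Omega$. In particular
$$0=\gamma_i\cdot(\delta B-\lambda\,\delta A-(\delta\lambda)A)=\beta_is_{i+1}-\lambda\alpha_is_i-(\delta\lambda)s_i,$$
that is,
$$\delta\log\lambda=\beta_i-\alpha_i.\tag{8}$$

We apply this at $i=k-1$, with ratio $\lambda=s_k/s_{k-1}$, and at $i=k+1$, with ratio $\mu=s_{k+1}/s_k$. By (7), we may write
$$\alpha=\alpha_{k-2}=\alpha_{k-1},\quad \beta=\beta_{k-2}=\beta_{k-1},\quad \alpha'=\alpha_k=\alpha_{k+1},\quad\beta'=\beta_k=\beta_{k+1}.$$
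Taking differences in (6) for $j=k-1,k,k+1$, we find
$$\delta\log\lambda=(d-k)(\alpha'-\alpha)+\beta-\alpha,\qquad \delta\log\mu=k(\beta'-\beta)+\beta'-\alpha'.$$
Comparison with (8) shows that $\alpha'=\alpha$ and $\beta'=\beta$. Hence $\delta\log\lambda=\delta\log\mu$, and $\delta$ annihilates $\mu/\lambda=s_{k-1}s_{k+1}/s_k^2$. ∎

**Corollary 3.2.** *Let $d\ge4$ and $0<\theta<1$. The binary form $\sum\binom di s_ix^{d-i}y^i$ with*
$$(s_0,\dots,s_d)=(1,1,1,\theta,\theta^2,\dots,\theta^{d-2})$$
*is attained if $\theta$ is rational, and is not attained if $\theta$ is transcendental.*

*Proof.* The second statement is the case $k=2$ of (3.1). For the first, we use Shephard's simplices ([Shephard 60]; see also [Huh 12]). If $\lambda_1\ge\dots\ge\lambda_d>0$, the normalised mixed volume of $d-i$ copies of $\operatorname{conv}(0,e_1,\dots,e_d)$ and $i$ copies of $\operatorname{conv}(0,\lambda_1e_1,\dots,\lambda_de_d)$ is $\lambda_1\cdots\lambda_i$. Take $(\lambda_1,\dots,\lambda_d)=(1,1,\theta,\dots,\theta)$. For rational $\theta$, the two simplices define nef $\mathbf Q$-divisors on a smooth projective toric variety, with these mixed volumes as intersection numbers. ∎

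**Remark 3.3.** For $d=4$, there is a shorter explanation which avoids (1.1). By (b), the numbers $1,1,1,\theta,\theta^2$ force $A^3=A^2B$ and $B^3=\theta AB^2$ in cohomology. These identities make $(A,B)$ a critical point of the function $s_1^4s_3^4/(s_0^3s_2^2s_4^3)$ on $H^2(X,\mathbf C)^2$, with critical value $\theta^{-2}$. The critical values of a rational function defined over $\mathbf Q$ are algebraic.

## 4. THE CASES IN WHICH EVERY LIMIT IS ATTAINED.

Let $T$ be a complex torus of dimension $d\ge2$ with no proper subvarieties of positive dimension; a very general torus has this property. Let $X$ be its blow-up in $r$ distinct points, with exceptional divisors $E_1,\dots,E_r$. The next lemma is familiar from work on symplectic packings [Latschev et al. 13, Entov & Verbitsky 16].

**Lemma 4.1.** *If $\alpha$ is nef on $T$, and $a_j\ge0$ satisfy $\sum a_j^d\le\alpha^d$, then $\alpha-\sum a_jE_j$ is nef on $X$.*

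*Proof.* By [Demailly & Păun 04], the Kähler cone is a connected component of the set of classes with positive top self-intersection on every irreducible subvariety of positive dimension. Every such subvariety, other than $X$ itself, lies in some $E_j$.

For $\alpha$ Kähler, the classes with all $a_j>0$ and $\sum a_j^d<\alpha^d$ therefore lie in this set. They form a connected family, and are Kähler for small $a_j$, so they are all Kähler. The lemma follows on passing to limits. ∎

**Proposition 4.2.** *The set $\mathcal A(2,3)$ is closed.*

*Proof.* Any form $s_0x^3+3s_1x^2y+3s_2xy^2+s_3y^3$ in the closure satisfies
$$s_i\ge0,\qquad s_0s_2\le s_1^2,\qquad s_1s_3\le s_2^2,\qquad s_0s_3\le s_1s_2,$$
since these are closed conditions which hold for Kähler classes. If $s_1s_2=0$, they show that the form is divisible by $x^2$ or $y^2$. It is then a product of three linear forms with non-negative coefficients, and is attained on $(\mathbf P^1)^3$.

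Otherwise, choose a Kähler class $\alpha$ with $\alpha^3=s_1^2/s_2$ on a three-dimensional torus $T$ as above. Set
$$A=\alpha-aE_1,\qquad B=\frac{s_2}{s_1}\alpha-bE_2,\qquad\text{where}\quad a^3=\frac{s_1^2}{s_2}-s_0,\quad b^3=\frac{s_2^2}{s_1}-s_3.$$
These classes are nef by (4.1), and $A^{3-i}B^i=s_i$ for all $i$. ∎

**Proposition 4.3.** *The set $\mathcal A(n,2)$ is closed for every $n$.*

*Proof.* The matrix of a form in the closure has non-negative entries and at most one positive eigenvalue, and we may assume that it is non-zero. It is then the Gram matrix of vectors $v_1,\dots,v_n$ in a real space $U$ of signature $(1,r+1)$, for some $r\ge1$. The vector $u=\sum v_i$ satisfies $u^2>0$ and $u\cdot v_i\ge0$. Since $v_i^2\ge 0$, all the $v_i$ lie in the closed positive half-cone containing $u$.

Choose a non-zero isotropic vector $\ell$ in this half-cone, not proportional to any non-zero $v_i$. Then $\ell\cdot v_i>0$ whenever $v_i\neq0$. Choose mutually orthogonal $w_1,\dots,w_r\in\ell^\perp$ of square $-1$, and put $\epsilon_j=w_j+m\ell$. The $\epsilon_j$ are again mutually orthogonal of square $-1$, and for large $m$ we have $a_{ij}=v_i\cdot\epsilon_j\ge0$ for all $i,j$.

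The orthogonal complement $U_0$ of the $\epsilon_j$ has signature $(1,1)$. We have
$$v_i=\alpha_i-\sum_ja_{ij}\epsilon_j,\qquad \alpha_i^2=v_i^2+\sum_ja_{ij}^2\ge\sum_ja_{ij}^2,$$
where the $\alpha_i$ all lie in one closed positive half-cone of $U_0$.

For a two-dimensional torus $T$ as above, $H^{1,1}(T,\mathbf R)$ has signature $(1,3)$, and the nef cone is a closed positive half-cone. We may therefore embed $U_0$ isometrically in $H^{1,1}(T,\mathbf R)$ so that the $\alpha_i$ become nef. By (4.1), the classes $\alpha_i-\sum_ja_{ij}E_j$ are nef on $X$, and they have the required Gram matrix. ∎

*Proof of the Main Theorem.* If $n=1$ or $d=1$, the attained forms are exactly those with non-negative coefficients. The other cases in which closedness is asserted are (4.2) and (4.3).

By (2.2), the set $\mathcal A(3,3)$ is not closed. By (3.2), the set $\mathcal A(2,d)$ is not closed for $d\ge4$. Finally, a form is attained if and only if it is attained when regarded as a form in more variables, since we may adjoin zero classes or discard classes. These examples therefore cover all the remaining pairs $(n,d)$. ∎

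## 5. CONCLUDING REMARKS.

Theorems 2.2 and 3.1 also hold for nef $\mathbf R$-Cartier divisors on irreducible projective varieties over any algebraically closed field. One first passes to a smooth alteration [de Jong 96]. This multiplies all intersection numbers by a common factor, which is removed by rescaling the classes. One then replaces $V$ and $H^2(X,\mathbf Q)$ by $N^1(X)_{\mathbf R}$ and $N^1(X)_{\mathbf Q}$, and Kähler classes by ample classes, and regards products of $d-1$ classes as linear forms on $N^1(X)_{\mathbf R}$. Nef and big classes are prepared by Kodaira's lemma, and the proofs are otherwise unchanged.

Two questions are not settled here. For the cubics $G_\theta$ we know exactly which parameters occur, but (3.2) says nothing about irrational algebraic $\theta$. It would be interesting to know whether the sequence $1,1,1,\theta,\theta^2$ forces $\theta$ to be rational.

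Secondly, all our unattained forms are limits of forms attained on projective toric varieties. They therefore do not decide the separate question in [Huh et al. 26] of whether the Kähler and the projective volume polynomials agree after taking closures.

## REFERENCES

[Brändén & Huh 20] P. Brändén & J. Huh, Lorentzian polynomials, *Ann. of Math.* **192** (2020) 821-891.

[de Jong 96] A.J. de Jong, Smoothness, semi-stability and alterations, *Publ. Math. IHÉS* **83** (1996) 51-93.

[Demailly & Păun 04] J.-P. Demailly & M. Păun, Numerical characterization of the Kähler cone of a compact Kähler manifold, *Ann. of Math.* **159** (2004) 1247-1274.

[Dinh & Nguyên 06] T.-C. Dinh & V.-A. Nguyên, The mixed Hodge–Riemann bilinear relations for compact Kähler manifolds, *Geom. Funct. Anal.* **16** (2006) 838-849.

[Entov & Verbitsky 16] M. Entov & M. Verbitsky, Unobstructed symplectic packing for tori and hyper-Kähler manifolds, *J. Topol. Anal.* **8** (2016) 589-626.

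[Fulton 93] W. Fulton, *Introduction to toric varieties* (Princeton University Press, Princeton, 1993).

[Hu 26] J. Hu, On the kernels of Lefschetz operators, arXiv:2610.12091.

[Hu & Xiao 23] J. Hu & J. Xiao, Numerical characterization of the hard Lefschetz classes of dimension two, I: supercritical collections under certain rearrangement, arXiv:2309.05008.

[Huang et al. 25] D. Huang, J. Huh, M. Michałek, B. Wang & S. Wang, Realizations of homology classes and projection areas, arXiv:2505.08881.

[Huh 12] J. Huh, Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs, *J. Amer. Math. Soc.* **25** (2012) 907-927.

[Huh 26] J. Huh, Volume polynomials, arXiv:2601.13249.

[Huh et al. 26] J. Huh, M. Michałek, B. Wang & J. Xiao, Correlation inequalities for volume polynomials, arXiv:2610.34562.

[Latschev et al. 13] J. Latschev, D. McDuff & F. Schlenk, The Gromov width of 4-dimensional tori, *Geom. Topol.* **17** (2013) 2813-2853.

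[Shenfeld & van Handel 23] Y. Shenfeld & R. van Handel, The extremals of the Alexandrov–Fenchel inequality for convex polytopes, *Acta Math.* **231** (2023) 89-204.

[Shephard 60] G.C. Shephard, Inequalities between mixed volumes of convex sets, *Mathematika* **7** (1960) 125-138.

[Wilson 92] P.M.H. Wilson, The Kähler cone on Calabi–Yau threefolds, *Invent. math.* **107** (1992) 561-583; Erratum: *Invent. math.* **114** (1993) 231-232.
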